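\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\Mod}{{\sf Mod}}
\newcommand{\YD}{{\sf YD}}
\newcommand{\lcan}{\underline{\sf can}}
\newcommand{\rcan}{\overline{\sf can}}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\End}{\operatorname{End}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title[Yetter-Drinfeld modules, strong centers and tensor factors]{Generalized Yetter-Drinfeld modules, strong centers and tensor factors}
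\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H,K$ be bialgebras over a field and $A$ an $(H,K)$-bicomodule algebra. We show that the lax center of ${}_A\mathrm{Mod}$ relative to any op-monoidal functor $E:{}_H\mathrm{Mod}\to{}_K\mathrm{Mod}$ is a category of generalized Yetter-Drinfeld modules. This removes co-continuity and additivity from a theorem of Aziz and Vercruysse. For Hopf $H$, the strong center is either zero or the whole lax center. If the antipode is bijective, the canonical half-braids make generalized Yetter-Drinfeld modules a braided biactegory exactly when $E$ is the inclusion of a tensor factor. We characterize the bialgebras $H$ for which this criterion, and the Galois criterion for the equality of the two centers, are valid. They include all finite-dimensional bialgebras. Both criteria fail in general: we give a finitely presented non-Hopf bialgebra all of whose Yetter-Drinfeld modules are trivial.
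\end{abstract}

\maketitle

\section{Introduction}

A {\em Yetter-Drinfeld module} (YD module) over a bialgebra $H$ amounts to an $H$-module with a half-braid. For a Hopf algebra every half-braid is invertible, and YD modules form the Drinfeld center of ${}_H\Mod$, see \cite{Majid}. For a general bialgebra they form only the lax center, which is pre-braided. Since it is invertibility that produces braid group representations, one would like to know exactly when it holds.

Several twisted versions of YD modules are in use, such as anti-Yetter-Drinfeld modules \cite{HKRS} and $(\alpha,\beta)$-YD modules \cite{PS}. Modules of this kind are described as centers of twisted bimodule categories in \cite{HKS,HZ} and recently in \cite{WuZhu}. Centers twisted by lax monoidal functors are studied in \cite{FH}, and lax and strong centers of some non-rigid categories are computed in \cite{ZZ}. The {\em generalized YD modules} of Caenepeel, Militaru and Zhu \cite{CMZ} cover the twisted versions above. They depend on bialgebras $H,K$, an $(H,K)$-bicomodule algebra $A$ and a $(K,H)$-bimodule coalgebra $C$.

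The work closest to ours is that of Aziz and Vercruysse. Their main theorem \cite[Theorem 4.3]{AV} identifies generalized YD modules with the lax center $\Zz^w_E({}_A\Mod)$ relative to $E=C\ot_H-$. They show that the lax and strong centers agree if the Galois map $\rcan:C\ot H\to C\ot C$ is bijective, and they state a converse whose proof uses an inverse antipode \cite[Theorem 4.9]{AV}. When $C$ is a bi-Galois co-object, so that $E$ is a monoidal equivalence, they obtain an $E$-braided biactegory \cite[Theorem 4.15]{AV}.

Working over a field, we remove the hypothesis on $E$ from the first of these results and find the exact hypotheses for the other two. In Theorem~\ref{thm:lax} we attach a bimodule coalgebra $C_E$ to {\em every} op-monoidal functor $E$, additive or not, and prove that
\[\Zz^w_E({}_A\Mod)\cong{}_A\YD^{C_E}(H,K).\]
Theorem~\ref{thm:strong} computes the strong center for every such $E$ and every Hopf algebra $H$. It equals the lax center if $E$ comes from a right Galois co-object, and is zero otherwise. Theorem~\ref{thm:braided} shows that, for $H$ with bijective antipode, the half-braids give an $E$-braided biactegory if and only if $E$ is isomorphic to a composite
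\[{}_H\Mod\longrightarrow{}_{H\ot L}\Mod\stackrel{\simeq}{\longrightarrow}{}_K\Mod,\]
where $L$ is a bialgebra, the first functor lets $L$ act trivially and the second is a monoidal equivalence. The bi-Galois case is $L=k$. This result is akin to the splitting theorems for modular subcategories \cite{Mueger,LW} and for factorizable Hopf algebras and quotients \cite{Schneider,WuZhou}, and it shares with the latter the use of a twisted tensor product. Here no finiteness is assumed, and $K$ need not have an antipode.

These criteria extend beyond Hopf algebras, and Theorem~\ref{thm:range} says precisely how far. The Galois criterion, its dual and the tensor factor criterion each hold for all data over $H$ if and only if $H$ has what we call an {\em absorbing module}. All finite-dimensional bialgebras and all FRT bialgebras have one, while a Hopf algebra has one exactly when its antipode is bijective. A restriction is needed even for ordinary YD modules. Theorem~\ref{thm:example} gives a non-Hopf bialgebra whose YD category is that of vector spaces, so the converse statements in \cite[Theorems 4.9(2) and 4.10(2)]{AV} do not hold for all bialgebras.

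\section{Yetter-Drinfeld structures and absorbing modules}

\subsection{Generalized Yetter-Drinfeld modules}
The base $k$ is a field. A {\em YD datum} $(H,K,A,C)$ consists of bialgebras $H,K$, an $(H,K)$-bicomodule algebra $A$ and a $(K,H)$-bimodule coalgebra $C$. We call it {\em nonzero} if $A\neq0$ and $C\neq0$. The category ${}_A\YD^C(H,K)$ consists of the left $A$-modules and right $C$-comodules $M$ such that
\begin{equation}\label{eq:YD}
(a_{[0]}m)_{[0]}\ot(a_{[0]}m)_{[1]}\ra a_{[-1]}=a_{[0]}m_{[0]}\ot a_{[1]}\la m_{[1]}.
\end{equation}
For the regular datum $(H,H,H,H)$ we write ${}_H\YD^H$.

If $V,M,X$ are modules over $H,A,K$, respectively comodules over $H,C,K$, then $V\ot M\ot X$ is an $A$-module, respectively a $C$-comodule, by
\begin{equation}\label{eq:tensor}
\begin{split}
a(v\ot m\ot x)&=a_{[-1]}v\ot a_{[0]}m\ot a_{[1]}x,\\
\rho(v\ot m\ot x)&=v_{[0]}\ot m_{[0]}\ot x_{[0]}\ot x_{[1]}\la m_{[1]}\ra v_{[1]}.
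\end{split}
\end{equation}
These formulas make ${}_H\YD^H$ a monoidal category and ${}_A\YD^C(H,K)$ a $({}_H\YD^H,{}_K\YD^K)$-biactegory \cite[Proposition 4.11]{AV}.

For an $H$-module $V$, a $C$-comodule $N$ and an $H$-comodule $W$ we put
\begin{align*}
\beta^N_V&:V\ot N\to N\ot(C\ot_HV),&v\ot n&\mapsto n_{[0]}\ot(n_{[1]}\ot_Hv),\\
\sigma^W_V&:V\ot W\to W\ot V,&v\ot w&\mapsto w_{[0]}\ot w_{[1]}v.
\end{align*}
We use the letter $\sigma$ over any bialgebra. For a further $H$-module $U$ and a $K$-comodule $X$, the definitions give
\begin{align}
\beta^{W\ot N}_V&=(\Id_W\ot\beta^N_V)(\sigma^W_V\ot\Id_N),\label{eq:WN}\\
\beta^{N\ot X}_V&=(\Id_N\ot\sigma^X_{C\ot_HV})(\beta^N_V\ot\Id_X),\label{eq:NX}\\
\sigma^W_{U\ot V}&=(\sigma^W_U\ot\Id_V)(\Id_U\ot\sigma^W_V).\label{eq:UV}
\end{align}
Recall that $H$ is Hopf if and only if $g\ot h\mapsto g_{(1)}\ot g_{(2)}h$ is bijective, that is, if and only if $\sigma^H_H$ is. A {\em skew antipode} $\ol S$ is an antipode of $H^{\rm cop}$. A Hopf algebra has one exactly when its antipode is bijective.

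\subsection{Absorbing modules}
Without a skew antipode there is no evident supply of YD modules. The following notion provides one.

\begin{definition}
An {\em absorbing module} for $H$ is a nonzero object $P$ of ${}_H\YD^H(H,k)$. Thus $P\ne0$ is a left $H$-module and right $H$-comodule with
\begin{equation}\label{eq:abs}
(h_{(2)}p)_{[0]}\ot(h_{(2)}p)_{[1]}h_{(1)}=hp_{[0]}\ot p_{[1]}.
\end{equation}
\end{definition}

Condition \eqref{eq:abs} says that $\sigma^P_V:V\ot P\to P\ot V$ is $H$-linear when $H$ acts diagonally on the source and only on $P$ in the target.

\begin{examples}\label{ex:abs}
(1) If $H$ has a skew antipode, take $P=H$ with coaction $\Delta$ and action $h\cdot p=p\ol S(h)$. The left side of \eqref{eq:abs} is $p_{(1)}\ol S(h_{(3)})\ot p_{(2)}\ol S(h_{(2)})h_{(1)}=h\cdot p_{(1)}\ot p_{(2)}$.

(2) If $H$ is finite-dimensional, take $P=H^*$ with $(hp)(x)=p(xh)$ and $p_{[0]}(x)p_{[1]}=x_{(1)}p(x_{(2)})$. Both sides of \eqref{eq:abs}, evaluated at $x\in H$, equal $x_{(1)}h_{(1)}p(x_{(2)}h_{(2)})$.

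(3) Let $H=H_0\oplus I$, where $H_0$ is a sub-bialgebra and $I$ is both an ideal and a subcoalgebra. An absorbing module for $H_0$ becomes one for $H$ if $I$ acts by zero, since both sides of \eqref{eq:abs} vanish for $h\in I$. This covers tensor bialgebras of coalgebras and FRT bialgebras, where $H_0=k$. It also covers algebras of monoids in which $xy=1$ implies $yx=1$, where $H_0$ is spanned by the units.
\end{examples}

\begin{proposition}\label{prop:Hopfabs}
A Hopf algebra has an absorbing module if and only if its antipode is bijective.
\end{proposition}

\begin{proof}
One direction is Examples~\ref{ex:abs}(1). Let $P$ be absorbing. The map $\sigma^P_H$ has inverse $p\ot g\mapsto S(p_{[1]})g\ot p_{[0]}$. The $H$-linearity of this inverse, for $g=1$, says that the left coaction $p\mapsto S(p_{[1]})\ot p_{[0]}$ makes $P$ a left Hopf module. By the fundamental theorem of Hopf modules \cite[Theorem 4.1.1]{Sweedler}, $P$ is a direct sum of copies of $H$, and there is at least one copy. On each copy the inverse of $\sigma^P_H$ is $h\ot g\mapsto h_{(1)}g\ot h_{(2)}$. This map is therefore bijective, so $H^{\rm cop}$ is Hopf.
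\end{proof}

Hopf algebras with non-bijective antipode exist by \cite{Takeuchi}.

\begin{lemma}\label{le:Q}
Let $(H,K,A,C)$ be a YD datum, $P$ an absorbing module, $X$ an $A$-module and $N$ a $C$-comodule. Let $A$ act on $X\ot N$ through $X$ and let $C$ coact through $N$. Give $K$ its regular action and coaction. Then
\[Q(X,N)=P\ot(X\ot N)\ot K,\]
with the structures \eqref{eq:tensor}, belongs to ${}_A\YD^C(H,K)$.
\end{lemma}

\begin{proof}
For $m=p\ot x\ot n\ot y$, the left side of \eqref{eq:YD} is
\[(a_{[-1]}p)_{[0]}\ot a_{[0]}x\ot n_{[0]}\ot a_{[1]}y_{(1)}\ot a_{[2]}y_{(2)}\la n_{[1]}\ra(a_{[-1]}p)_{[1]}a_{[-2]}.\]
By \eqref{eq:abs} this equals
\[a_{[-1]}p_{[0]}\ot a_{[0]}x\ot n_{[0]}\ot a_{[1]}y_{(1)}\ot a_{[2]}y_{(2)}\la n_{[1]}\ra p_{[1]},\]
which is the right side.
\end{proof}

\subsection{A bialgebra with only trivial Yetter-Drinfeld modules}
At the other extreme, YD modules may carry no information about $H$.

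\begin{theorem}\label{thm:example}
Let $H=k\langle a,b,c,t\rangle/(ab-1,\ cb-b)$, where $a,b,c$ are grouplike, $\Delta(t)=t\ot1+b\ot t$ and $\epsilon(t)=0$. Then $H$ is a bialgebra without antipode, and every object of ${}_H\YD^H$ has trivial action and trivial coaction.
\end{theorem}

\begin{proof}
The relations are differences of grouplikes, so $H$ is a bialgebra. The reductions $ab\to1$ and $cb\to b$ have no ambiguities. By the diamond lemma \cite{Bergman}, the words containing neither $ab$ nor $cb$ form a basis of $H$. We call them reduced. In particular $ba\neq1=ab$, so the grouplike $b$ is not invertible and $H$ has no antipode.

Let $M\in{}_H\YD^H$, $m\in M$ and $n=bm$. Choose $i\ge1$ such that $\rho(m)$ and $\rho(n)$ lie in $M\ot H_{<i}$, where $H_{<i}$ is spanned by the reduced words of length less than $i$. The grouplike $g=ac^i$ satisfies $gb=1$, so $gn=m$. Hence \eqref{eq:YD} for $g$ and $n$ reads
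\[m_{[0]}\ot m_{[1]}g=gn_{[0]}\ot gn_{[1]}.\]
For $\phi\in M^*$, the element $x=\phi(m_{[0]})m_{[1]}\in H_{<i}$ therefore satisfies $xg=gy$ for some $y\in H_{<i}$.

Let $w$ be a reduced word occurring in $x$. Then $wac^i$ is reduced, has length greater than $i$, and occurs in $gy$. If a word $u$ occurring in $y$ has the form $bu'$, then $gu=u'$ is too short. Otherwise $ac^iu$ is reduced. So $wac^i=ac^iu$ as words, for some $u$. On the left, the letter in position $|w|+1\le i$ is $a$. On the right, positions $2,\dots,i+1$ carry $c$. Thus $w$ is empty and $x\in k1$. As $\phi$ was arbitrary, $\rho(m)=m\ot1$.

Now \eqref{eq:YD} for $t$ becomes $m\ot t+tm\ot b=tm\ot1+bm\ot t$. Since $1,b,t$ are linearly independent, $tm=0$ and $bm=m$. Finally $am=abm=m$ and $cm=cbm=m$.
\end{proof}

\section{The center relative to an arbitrary op-monoidal functor}

\subsection{Preliminaries on relative centers}
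Fix bialgebras $H,K$, an $(H,K)$-bicomodule algebra $A$ and an op-monoidal functor $E:{}_H\Mod\to{}_K\Mod$, with structure maps $\psi_{V,W}:E(V\ot W)\to EV\ot EW$ and $\psi_0:Ek\to k$. We do not assume that $E$ is additive. It is {\em strong} if $\psi$ and $\psi_0$ are invertible.

Following \cite[Definition 3.1]{AV}, an object of the {\em lax center} $\Zz^w_E({}_A\Mod)$ is an $A$-module $M$ with a {\em half-braid}. This is a natural family of $A$-linear maps $\beta_V:V\ot M\to M\ot EV$ such that
\begin{equation}\label{eq:half}
\begin{split}
(\Id_M\ot\psi_{V,W})\beta_{V\ot W}&=(\beta_V\ot\Id_{EW})(\Id_V\ot\beta_W),\\
(\Id_M\ot\psi_0)\beta_k&=\Id_M.
\end{split}
\end{equation}
Morphisms are $A$-linear maps commuting with the half-braids. The {\em strong center} $\Zz_E({}_A\Mod)$ is the full subcategory on which all $\beta_V$ are invertible. The unit axiom in \eqref{eq:half}, as in \cite{FH}, has to be understood in \cite{AV} as well, since otherwise $\beta=0$ would be a half-braid.

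A $(K,H)$-bimodule coalgebra $C$ gives the op-monoidal functor $C\ot_H-$, with
\[\psi_{V,W}(c\ot_H(v\ot w))=(c_{(1)}\ot_Hv)\ot(c_{(2)}\ot_Hw),\qquad\psi_0(c\ot_H1)=\epsilon(c).\]

\subsection{The bimodule coalgebra of an op-monoidal functor}
Let $C_E$ be the space of families of $k$-linear maps $c:V\to EV$ that are natural in $V\in{}_H\Mod$. Such a family is determined by its value at $1\in H$, because
\begin{equation}\label{eq:Yoneda}
c(v)=E(r_v)(c(1)),\qquad\text{where }r_v:H\to V,\ h\mapsto hv.
\end{equation}
So $C_E$ is a subspace of $EH$, and it is all of $EH$ if $E$ is $k$-linear. It is a $(K,H)$-bimodule by $(x\la c\ra h)(v)=x\,c(hv)$.

\begin{lemma}\label{le:nat}
Let $X$ be a vector space and $n\geq1$. The assignment
\[x\ot c^1\ot\dots\ot c^n\longmapsto\big(v_1\ot\dots\ot v_n\mapsto x\ot c^1(v_1)\ot\dots\ot c^n(v_n)\big)\]
identifies $X\ot C_E^{\ot n}$ with the space of families of linear maps $V_1\ot\dots\ot V_n\to X\ot EV_1\ot\dots\ot EV_n$ that are natural in each $V_i$.
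\end{lemma}

\begin{proof}
Let $n=1$. The components of a natural family with respect to a basis of $X$ are elements of $C_E$. All but finitely many vanish at $1\in H$, and hence vanish by \eqref{eq:Yoneda}. This proves the claim for $n=1$.

For $n>1$, fix $v_n\in V_n$ and apply the case $n-1$ with $X\ot EV_n$ in place of $X$. We get a unique element of $X\ot C_E^{\ot(n-1)}\ot EV_n$. By uniqueness it depends linearly and naturally on $v_n$, so the case $n=1$ applies.
\end{proof}

By the lemma, we can define $\Delta:C_E\to C_E\ot C_E$ and $\epsilon:C_E\to k$ by
\begin{equation}\label{eq:Delta}
c_{(1)}(v)\ot c_{(2)}(w)=\psi_{V,W}(c(v\ot w)),\qquad\epsilon(c)=\psi_0(c(1_k)).
\end{equation}
The axioms of an op-monoidal functor, and the lemma for $n=3$ and $n=1$, give coassociativity and counitality. The maps $\Delta$ and $\epsilon$ are left $K$-linear because $\psi$ and $\psi_0$ are. They are right $H$-linear because $h(v\ot w)=h_{(1)}v\ot h_{(2)}w$ and $h1_k=\epsilon(h)$. Thus $C_E$ is a $(K,H)$-bimodule coalgebra. Moreover, \eqref{eq:Delta} says that
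\[\kappa_V:C_E\ot_HV\to EV,\qquad c\ot_Hv\mapsto c(v),\]
is a morphism of op-monoidal functors. For $E=C\ot_H-$ we recover $C_E=C$.

\begin{theorem}\label{thm:lax}
For every op-monoidal functor $E:{}_H\Mod\to{}_K\Mod$ there is an isomorphism of categories
\[\Zz^w_E({}_A\Mod)\cong{}_A\YD^{C_E}(H,K),\]
under which half-braids and coactions correspond by $\beta_V(v\ot m)=m_{[0]}\ot m_{[1]}(v)$.
\end{theorem}

\begin{proof}
Let $M$ be an $A$-module. By Lemma~\ref{le:nat}, the stated formula is a bijection between natural families of linear maps $\beta_V$ and linear maps $\rho:M\to M\ot C_E$. We compare the axioms, as in the proof of \cite[Theorem 4.3]{AV}. We have
\begin{align*}
\beta_V(a(v\ot m))&=(a_{[0]}m)_{[0]}\ot\big((a_{[0]}m)_{[1]}\ra a_{[-1]}\big)(v),\\
a\,\beta_V(v\ot m)&=a_{[0]}m_{[0]}\ot(a_{[1]}\la m_{[1]})(v).
\end{align*}
By Lemma~\ref{le:nat}, all $\beta_V$ are $A$-linear if and only if \eqref{eq:YD} holds. The two sides of the first equation of \eqref{eq:half} send $v\ot w\ot m$ to
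\[m_{[0]}\ot m_{[1](1)}(v)\ot m_{[1](2)}(w)\quad\text{and}\quad m_{[0][0]}\ot m_{[0][1]}(v)\ot m_{[1]}(w).\]
By the lemma for $n=2$, this equation is equivalent to coassociativity of $\rho$. The second equation of \eqref{eq:half} is counitality. By the lemma once more, a linear map commutes with the half-braids if and only if it is colinear.
\end{proof}

\begin{remark}
For $k$-linear $E$, the case $n=1$ of Lemma~\ref{le:nat} is the linear Yoneda lemma. The theorem then holds over any commutative ring, with $C_E=EH$, and so it contains \cite[Theorem 4.3]{AV} in its full generality.
\end{remark}

\section{The strong center and Galois co-objects}

\subsection{Consequences of one invertible half-braid}
We keep the notation of the previous section.

\begin{proposition}\label{prop:one}
If $\Zz_E({}_A\Mod)$ has a nonzero object, then $E$ is strong, exact and faithful, and $\kappa:C_E\ot_H-\to E$ is an isomorphism.
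\end{proposition}

\begin{proof}
Let $M\neq0$ have an invertible half-braid. By \eqref{eq:half}, $\Id_M\ot\psi_{V,W}$ and $\Id_M\ot\psi_0$ are bijective, so $E$ is strong. The natural isomorphism $M\ot EV\cong V\ot M$ shows that $E$ is $k$-linear, exact and faithful, and preserves direct sums. Hence $C_E=EH$ and $\kappa_H$ is bijective. Both functors are co-continuous, so every $\kappa_V$ is bijective.
\end{proof}

We call a nonzero bimodule coalgebra $C$ {\em right Galois} if the map
\[\rcan:C\ot H\to C\ot C,\qquad c\ot h\mapsto c_{(1)}\ot c_{(2)}\ra h,\]
is bijective. Up to a flip, $\rcan$ is $\beta^C_H$. In the next lemma, (1)$\Rightarrow$(2) is \cite[Theorem 4.9(1)]{AV}, and the existence of the antipode is dual to a theorem of Schauenburg \cite{Sch97}.

\begin{lemma}\label{le:Galois}
For a nonzero $(K,H)$-bimodule coalgebra $C$, the following are equivalent:
\begin{enumerate}[(1)]
\item $C$ is right Galois;
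\item $\beta^N_V$ is bijective for all $C$-comodules $N$ and all $H$-modules $V$;
\item $H$ is Hopf and $C\ot_H-$ is strong.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)$\Rightarrow$(2). The source and target of $\beta^N_H$ are exact in $N$ and preserve direct sums. Every comodule is the kernel of a colinear map between direct sums of copies of $C$, so $\beta^N_H$ is bijective. A free presentation of $V$ gives the claim for $\beta^N_V$.

For the other implications, let $\chi(g\ot h)=g_{(1)}\ot g_{(2)}h$. This is an $H$-linear map from $H\ot H$, with the action on the first factor, to $H\ot H$ with the diagonal action. We have
\begin{equation}\label{eq:can}
\rcan=\psi_{H,H}\circ(C\ot_H\chi),
\end{equation}
which gives (3)$\Rightarrow$(1). If (2) holds, then $C$ is a nonzero object of the strong center for the datum $(H,k,k,C)$. By Proposition~\ref{prop:one}, $C\ot_H-$ is strong and reflects isomorphisms. By \eqref{eq:can}, $\chi$ is bijective, so $H$ is Hopf.
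\end{proof}

\begin{theorem}\label{thm:strong}
Let $H$ be a Hopf algebra and $E$ any op-monoidal functor. If $E\cong C\ot_H-$ as op-monoidal functors, with $C$ right Galois, then
\[\Zz_E({}_A\Mod)=\Zz^w_E({}_A\Mod)\cong{}_A\YD^C(H,K).\]
In all other cases $\Zz_E({}_A\Mod)=0$.
\end{theorem}

\begin{proof}
The first claim follows from Theorem~\ref{thm:lax} and Lemma~\ref{le:Galois}. If the strong center is nonzero, then $E\cong C_E\ot_H-$ is strong by Proposition~\ref{prop:one}. In particular $C_E\ne0$, and $C_E$ is right Galois by Lemma~\ref{le:Galois}.
\end{proof}

\begin{remark}
This alternative characterizes Hopf algebras. For the datum $(H,k,k,H)$ the lax center is the category of $H$-comodules. The trivial comodule always lies in the strong center, and the regular one does so only if $H$ is Hopf.
\end{remark}

\subsection{Bialgebras with an absorbing module}
We now drop the antipode. Condition (2) below, which only tests half-braids against YD modules, is the one needed in Section~\ref{se:braid}.

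\begin{theorem}\label{thm:Galois}
Let $(H,K,A,C)$ be a nonzero YD datum and $E=C\ot_H-$. If $H$ has an absorbing module, then the following are equivalent:
\begin{enumerate}[(1)]
\item $\Zz_E({}_A\Mod)=\Zz^w_E({}_A\Mod)$;
\item $\beta^M_V$ is bijective for all $M\in{}_A\YD^C(H,K)$ and all $V\in{}_H\YD^H$;
\item $C$ is right Galois;
\item $H$ is a Hopf algebra with bijective antipode and $E$ is strong.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{le:Galois} and Proposition~\ref{prop:Hopfabs} give (4)$\Leftrightarrow$(3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is clear. Assume (2), and let $P$ be absorbing.

Fix $V\in{}_H\YD^H$. For an $H$-comodule $W$, the $C$-comodule $P\ot W\ot C$ is a retract of $Q(A,W\ot C)$. Indeed, choose $\phi\in A^*$ with $\phi(1)=1$. The maps
\begin{align*}
p\ot w\ot c&\mapsto p\ot1\ot w\ot c\ot1,\\
p\ot a\ot w\ot c\ot y&\mapsto\phi(a)\,p\ot w\ot y\la c
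\end{align*}
are colinear and compose to the identity. By Lemma~\ref{le:Q} and (2), the map $\beta^{P\ot W\ot C}_V$ is thus bijective for all $W$.

Take $W=k$ and $W=P$. In the identity
\[\beta^{P\ot P\ot C}_V=(\Id_P\ot\beta^{P\ot C}_V)(\sigma^P_V\ot\Id_{P\ot C})\]
from \eqref{eq:WN}, both maps $\beta$ are bijective. Hence $\sigma^P_V$ is bijective. Using \eqref{eq:WN} again, we find in turn that $\beta^{W\ot C}_V$, $\beta^C_V$ and $\sigma^W_V$ are bijective, for all $W$. In particular,
\begin{equation}\label{eq:good}
\beta^C_V\text{ and }\sigma^H_V\text{ are bijective for all }V\in{}_H\YD^H.
\end{equation}

Now apply Lemma~\ref{le:Q} to the regular datum. The objects $Q(k,k)$ and $Q(H,k)$ of ${}_H\YD^H$ have underlying modules $U=P\ot H$ and $U\ot H$. By \eqref{eq:good}, $\sigma^H_U$ and $\sigma^H_{U\ot H}$ are bijective, and by \eqref{eq:UV} so is $\sigma^H_H$. Thus $H$ is Hopf, and its antipode is bijective by Proposition~\ref{prop:Hopfabs}. The regular module $H$ is then a YD module with coaction $h\mapsto h_{(2)}\ot h_{(3)}\ol S(h_{(1)})$. So $\beta^C_H$ is bijective by \eqref{eq:good}, which is (3).
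\end{proof}

For instance, a finite-dimensional bialgebra is Hopf as soon as the pre-braiding of its YD modules is invertible.

By \cite[Theorem 4.5]{AV}, ${}_A\YD^C(H,K)$ is also the lax center of $\Mod^C$ relative to $-\square^HA$. The half-braids are
\[M\ot(V\square^HA)\to V\ot M,\qquad m\ot v\ot a\mapsto v\ot am\qquad(V\in\Mod^H).\]
The same absorbing modules control their invertibility.

\begin{theorem}\label{thm:dual}
Let $(H,K,A,C)$ be a nonzero YD datum such that $H$ has an absorbing module. The lax and strong centers of $\Mod^C$ relative to $-\square^HA$ coincide if and only if $\lcan_A:A\ot A\to H\ot A$, $a\ot b\mapsto a_{[-1]}\ot a_{[0]}b$, is bijective.
\end{theorem}

\begin{proof}
For an $A$-module $X$, define $\delta_X:A\ot X\to H\ot X$ by $a\ot x\mapsto a_{[-1]}\ot a_{[0]}x$. Up to a flip, $\delta_M$ is the half-braid of $M$ at $V=H$. Both sides of the half-braid are left exact in $V$ and preserve direct sums, so $M$ lies in the strong center exactly when $\delta_M$ is bijective. Since $\delta_M=\lcan_A\ot_AM$, the condition is sufficient.

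Conversely, assume that the centers coincide, and let $P$ be absorbing. The $A$-module $A$ is a retract of $A\ot K$, through the right coaction and $\Id\ot\epsilon$. Hence $P\ot V\ot A$ is a retract of the $A$-module $Q(V\ot A,C)$ for each $H$-module $V$, and $\delta_{P\ot V\ot A}$ is bijective. Define $\delta':H\ot P\to H\ot P$ by $\delta'(h\ot p)=h_{(1)}\ot h_{(2)}p$. In leg notation,
\[\delta_{P\ot X}=\delta'_{12}\circ(\delta_X)_{13}.\]
Taking $X=P\ot A$ shows that $\delta'$ is bijective. Taking $X=A$ then shows that $\delta_A=\lcan_A$ is bijective.
\end{proof}

\section{Braided structure and tensor factors}\label{se:braid}

\subsection{Liftings to Yetter-Drinfeld modules}
A {\em lifting} of $E=C\ot_H-$ is an op-monoidal functor $\widehat E:{}_H\YD^H\to{}_K\YD^K$ that is given by $E$, $\psi$ and $\psi_0$ on underlying modules.

\begin{definition}
The datum $(H,K,A,C)$ is {\em braided} if $E$ has a lifting such that
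\[\beta^M_V:V\ot M\to M\ot\widehat EV\]
is an isomorphism in ${}_A\YD^C(H,K)$ for all $V\in{}_H\YD^H$ and $M\in{}_A\YD^C(H,K)$.
\end{definition}

This means that the maps $\beta^M_V$ make ${}_A\YD^C(H,K)$ an $\widehat E$-braided biactegory in the sense of \cite[Definition 3.4]{AV}. Indeed, the three coherence conditions there are \eqref{eq:half}, \eqref{eq:WN} and \eqref{eq:NX}.

We call a lifting {\em central} if
\begin{equation}\label{eq:central}
\sigma^{\widehat EV}_{EW}\circ\psi_{W,V}=\psi_{V,W}\circ E(\sigma^V_W)\qquad(V\in{}_H\YD^H,\ W\in{}_H\Mod).
\end{equation}
Central liftings can be composed, and they can be transported along isomorphisms of op-monoidal functors. A $k$-linear monoidal equivalence has a central lifting, obtained by reading \eqref{eq:central} as the definition of a half-braid on $EV$, see \cite[Lemma 3.6]{AV}.

\begin{lemma}\label{le:central}
Let $(H,K,A,C)$ be a nonzero YD datum such that $H$ has a skew antipode. A lifting of $E$ is central if and only if $\beta^M_V$ is $C$-colinear for all $V\in{}_H\YD^H$ and $M\in{}_A\YD^C(H,K)$.
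\end{lemma}

\begin{proof}
For $c\in C$ and $v\in V$, define an element of $EV\ot C$ by
\[D(c,v)=(c_{(2)}\ot_Hv)_{[0]}\ot(c_{(2)}\ot_Hv)_{[1]}\la c_{(1)}-(c_{(1)}\ot_Hv_{[0]})\ot c_{(2)}\ra v_{[1]}.\]
The difference of the two sides of \eqref{eq:central} sends $c\ot_H(w\ot v)$ to $D(c,v)\ot_Hw$. So the lifting is central exactly when $D=0$ for all $V$. By \eqref{eq:tensor}, $\beta^M_V$ is colinear exactly when $m_{[0]}\ot D(m_{[1]},v)=0$ for all $m$ and $v$. This proves one implication.

For the other, take $P=H$ as in Examples~\ref{ex:abs}(1). Then $M=Q(A,C)$ contains the subcomodule $1\ot1\ot C\ot1\cong C$. Hence $c_{(1)}\ot D(c_{(2)},v)=0$ for all $c$, and applying $\epsilon$ gives $D=0$.
\end{proof}

\subsection{Restriction along a bialgebra map}
In this subsection $H$ is a Hopf algebra with bijective antipode. We first describe all natural operations on YD modules. For a linear map $\alpha:H\to H\ot X$ we write $\alpha(h)=\alpha'(h)\ot\alpha''(h)$, with summation understood.

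\begin{lemma}\label{le:symbol}
Let $X$ be a vector space. Every family of linear maps $\theta_V:V\to V\ot X$ that is natural in $V\in{}_H\YD^H$ has the form
\[\theta_V(v)=\alpha'(v_{[1]})v_{[0]}\ot\alpha''(v_{[1]})\]
for a unique linear map $\alpha:H\to H\ot X$, called its {\em symbol}. Likewise, a linear map $H\ot H\to H\ot H\ot X$ is determined by the family $V\ot W\to V\ot W\ot X$ that it defines in the same way.
\end{lemma}

\begin{proof}
For an $H$-comodule $W$, let $FW=H\ot W$ be the YD module with action on the first factor and coaction
\[h\ot w\mapsto h_{(2)}\ot w_{[0]}\ot h_{(3)}w_{[1]}\ol S(h_{(1)}).\]
The maps $\tau_W:W\to H\ot W\ot X$, $w\mapsto\theta_{FW}(1\ot w)$, are natural in $W$. Put $\alpha=(\Id\ot\epsilon\ot\Id)\tau_H$. Naturality with respect to the colinear maps $W\to H$, $w\mapsto\phi(w_{[0]})w_{[1]}$, for $\phi\in W^*$, gives
\[\tau_W(w)=\alpha'(w_{[1]})\ot w_{[0]}\ot\alpha''(w_{[1]}).\]
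If $V$ is a YD module, the action $FV\to V$ is a morphism in ${}_H\YD^H$, and naturality of $\theta$ yields the stated formula.

For uniqueness, the formula gives $\theta_{FH}(1\ot h)=\alpha'(h_{(2)})\ot h_{(1)}\ot\alpha''(h_{(2)})$. Applying $\epsilon$ to the middle factor recovers $\alpha(h)$. In two variables, evaluate on $(1\ot h)\ot(1\ot g)\in FH\ot FH$ and apply $\epsilon$ twice.
\end{proof}

Recall that a {\em twist} of $K$ is an invertible $J\in K\ot K$ with $(\epsilon\ot\Id)J=(\Id\ot\epsilon)J=1$ and $(\Delta\ot\Id)(J)J_{12}=(\Id\ot\Delta)(J)J_{23}$. The algebra $K$ with coproduct $J^{-1}\Delta(-)J$ is then a bialgebra $K^J$. The identity functor, with $\psi$ given by the action of $J$, is a monoidal equivalence ${}_{K^J}\Mod\to{}_K\Mod$.

\begin{proposition}\label{prop:split}
Let $f:K\to H$ be a bialgebra map whose restriction functor $f^*:{}_H\Mod\to{}_K\Mod$ has a central lifting. Then there are a twist $J$ of $K$ with $(f\ot f)J=1\ot1$, a bialgebra $L$ and a bialgebra isomorphism $K^J\cong H\ot L$ under which $f$ becomes $\Id\ot\epsilon$.
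\end{proposition}

\begin{proof}
The lifting consists of natural $K$-coactions $\rho':V\to V\ot K$ for $V\in{}_H\YD^H$. Let $\alpha:H\to H\ot K$ be their symbol, and put
\[R=\alpha(1)\in H\ot K,\qquad j=(\epsilon\ot\Id)\alpha:H\to K,\qquad J=(j\ot\Id)R.\]
We translate the properties of $\rho'$ one at a time, using Lemma~\ref{le:symbol}.

\smallskip\noindent{\em Step 1: monoidality.}
The coaction $\rho'$ is trivial on $k$, and on $V\ot W$ it is the tensor product coaction. Hence $j(1)=1$ and
\begin{equation}\label{eq:alpha}
(\Delta\ot\Id)\alpha(gh)=\alpha(g)_{23}\,\alpha(h)_{13}.
\end{equation}
Applying $\epsilon$ to both $H$-legs shows that $j$ is an algebra map. Apply $\epsilon$ to the first leg with $g=1$, apply it to the second leg with $h=1$, and finally put $g=h=1$. This gives
\begin{equation}\label{eq:R}
\alpha(h)=R(1\ot j(h))=(1\ot j(h))R,\qquad(\Delta\ot\Id)R=R_{23}R_{13}.
\end{equation}
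Since $(\epsilon\ot\Id)R=1$, the element $(\ol S\ot\Id)R$ is inverse to $R$. Let $Z$ be the centralizer of $j(H)$ in $K$. By \eqref{eq:R},
\begin{equation}\label{eq:Z}
R^{\pm1}\in H\ot Z,\qquad J^{\pm1}\in j(H)\ot Z.
\end{equation}

\smallskip\noindent{\em Step 2: centrality.}
Condition \eqref{eq:central} for $W=H$ says that $(\Id\ot f)\rho'$ is the given $H$-coaction. Hence $(\Id\ot f)\alpha(h)=1\ot h$, and so
\begin{equation}\label{eq:f}
fj=\Id_H,\qquad(\Id\ot f)J=1\ot1,\qquad(f\ot\Id)J=R.
\end{equation}
In particular $(f\ot f)J=1\ot1$ and $(\epsilon\ot\Id)J=(\Id\ot\epsilon)J=1$.

\smallskip\noindent{\em Step 3: coassociativity.}
For $V\in{}_H\YD^H$, let $H\ot K$ act on $V\ot K$ from the left, and define an operator $T$ on $V\ot K$ by $T(v\ot x)=v_{[0]}\ot j(v_{[1]})x$. Then $RT(v\ot x)=\rho'(v)(1\ot x)$. The YD condition over $H$ gives
\[T\,(h_{(2)}\ot j(h_{(1)}))=(h_{(1)}\ot j(h_{(2)}))\,T.\]
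Insert the first leg of $R$ for $h$ and use \eqref{eq:R}. On $V\ot K\ot K$ we get
\[T_{12}R_{13}J_{23}=J_{23}R_{13}T_{12}.\]
By \eqref{eq:Z}, $J_{23}$ commutes with $R_{12}$ and with $T_{13}$. Therefore
\[R_{12}T_{12}R_{13}T_{13}=R_{12}J_{23}R_{13}T_{12}J_{23}^{-1}T_{13}=J_{23}R_{12}R_{13}T_{12}T_{13}J_{23}^{-1}.\]
The left side sends $v\ot1\ot1$ to $(\rho'\ot\Id)\rho'(v)=(\Id\ot\Delta)\rho'(v)$. Comparing symbols gives
\[(\Id\ot\Delta)(R)\,(\Delta j(h))_{23}=J_{23}R_{12}R_{13}\,\big((j\ot j)\Delta(h)\big)_{23}\,J_{23}^{-1}.\]
Put $\tD=J^{-1}\Delta(-)J$. Setting $h=1$, respectively applying $\epsilon$ to the first leg, we obtain
\begin{equation}\label{eq:tD}
(\Id\ot\tD)R=R_{12}R_{13},\qquad\tD j=(j\ot j)\Delta.
\end{equation}
By \eqref{eq:R} and \eqref{eq:tD}, $(\tD\ot\Id)J=J_{23}J_{13}$ and $(\Id\ot\tD)J=J_{12}J_{13}$. Since $J_{12}$ and $J_{23}$ commute by \eqref{eq:Z},
\[(\Delta\ot\Id)(J)J_{12}=J_{12}J_{23}J_{13}=J_{23}J_{12}J_{13}=(\Id\ot\Delta)(J)J_{23}.\]
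So $J$ is a twist, and $j:H\to K^J$ and $f:K^J\to H$ are bialgebra maps.

\smallskip\noindent{\em Step 4: the YD condition over $K$.}
Consider the subalgebra
\[L=\{x\in K\mid(\Id\ot f)\tD(x)=x\ot1\}.\]
The action through $j$ and the coaction $(\Id\ot f)\tD$ make $K$ a right Hopf module over $H$. By the fundamental theorem, $L\ot H\to K$, $x\ot h\mapsto xj(h)$, is bijective.

In terms of the original coproduct of $K$, the YD condition for $\rho'$ reads
\[RT\,(f(x_{(2)})\ot x_{(1)})=(f(x_{(1)})\ot x_{(2)})\,RT.\]
Let $x\in L$. By \eqref{eq:f}, $x_{(1)}\ot f(x_{(2)})=x\ot1$ and $f(x_{(1)})\ot x_{(2)}=R\,(f\ot\Id)\tD(x)\,R^{-1}$. So $T(1\ot x)=(f\ot\Id)\tD(x)\,T$. Evaluating on $v\ot1$ and comparing symbols gives
\[1\ot j(h)x=(f\ot\Id)\tD(x)\,(1\ot j(h))\qquad(h\in H).\]
For $h=1$ this says $(f\ot\Id)\tD(x)=1\ot x$. For general $h$ it then says $j(h)x=xj(h)$. Hence $H\ot L\to K$, $h\ot x\mapsto j(h)x$, is an algebra isomorphism.

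Moreover $(f\ot\Id)\tD(j(h)x)=h_{(1)}\ot j(h_{(2)})x$, so $L$ is also the space of coinvariants for the left coaction $(f\ot\Id)\tD$. Being the space of right coinvariants, $L$ satisfies $\tD(L)\subseteq K\ot L$. Being the space of left coinvariants, it satisfies $\tD(L)\subseteq L\ot K$. So $L$ is a sub-bialgebra of $K^J$, and $H\ot L\cong K^J$ as bialgebras. Finally, $f(x)=\epsilon(x)1$ for $x\in L$.
\end{proof}

\subsection{The tensor factor criterion}
We reduce the general case to that of a restriction functor. The next lemma is dual to Schauenburg's construction of the second Hopf algebra of a Galois object \cite{Sch96}.

\begin{lemma}\label{le:reduce}
Let $H$ be a Hopf algebra with bijective antipode and $C$ a right Galois $(K,H)$-bimodule coalgebra. Then $B=\End_H(C)$ is a Hopf algebra with bijective antipode, $G=C\ot_H-:{}_H\Mod\to{}_B\Mod$ is a monoidal equivalence, and the action $f:K\to B$ is a bialgebra map with $E=f^*G$.
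\end{lemma}

\begin{proof}
Choose a $C$-comodule $N$ of finite dimension $n>0$. By Lemma~\ref{le:Galois}, $\beta^N_H$ is an isomorphism of right $H$-modules $H^n\cong C^n$. So $C$ is a finitely generated projective generator, and $G$ is an equivalence by Morita theory. Also $B^{\ot r}=\End_{H^{\ot r}}(C^{\ot r})$ for all $r$.

By Lemma~\ref{le:Galois}, $\psi$ and $\psi_0$ are invertible. For $x\in B$ put
\[\Delta(x)=\psi_{H,H}(x\ot_H\Id)\psi_{H,H}^{-1}\in B\ot B,\qquad\epsilon(x)=\psi_0(x\ot_H\Id)\psi_0^{-1}\in k.\]
These are algebra maps, with $\Delta(xc)=\Delta(x)\Delta(c)$ and $\epsilon(xc)=\epsilon(x)\epsilon(c)$. As $\psi$ is invertible, the elements $c_{(1)}\ot\dots\ot c_{(r)}$ generate $C^{\ot r}$ over $H^{\ot r}$, so an element of $B^{\ot r}$ is determined by its values on them. It follows that $B$ is a bialgebra, $C$ is a $(B,H)$-bimodule coalgebra and $f$ is a bialgebra map. Thus $G$ is a monoidal equivalence and $E=f^*G$.

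Choose $V$ with $GV\cong B$. Apply \eqref{eq:NX}, with $B$ in the role of $K$, to $N=C$ and $X=B$. Both maps $\beta$ are bijective by Lemma~\ref{le:Galois}. Hence $\sigma^B_B$ is bijective and $B$ is Hopf. Since $H^{\rm cop}$ is Hopf and $C^{\rm cop}\ot_H-$ is strong, $C^{\rm cop}$ is right Galois over $H^{\rm cop}$. The same argument shows that $B^{\rm cop}$ is Hopf.
\end{proof}

\begin{definition}
For a bialgebra $L$, let $\pi_H=\Id\ot\epsilon:H\ot L\to H$. We call $E$ the {\em inclusion of a tensor factor} if $E\cong\Phi\circ\pi_H^*$ as op-monoidal functors, for some bialgebra $L$ and some $k$-linear monoidal equivalence $\Phi:{}_{H\ot L}\Mod\to{}_K\Mod$.
\end{definition}

\begin{theorem}\label{thm:braided}
Let $(H,K,A,C)$ be a nonzero YD datum such that $H$ has an absorbing module. The datum is braided if and only if $H$ is a Hopf algebra with bijective antipode and $E=C\ot_H-$ is the inclusion of a tensor factor.
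\end{theorem}

\begin{proof}
Suppose that the datum is braided. By Theorem~\ref{thm:Galois}, $H$ is Hopf with bijective antipode and $C$ is right Galois. By Lemma~\ref{le:central}, $E$ has a central lifting. Write $E=f^*G$ as in Lemma~\ref{le:reduce}. Composing with a quasi-inverse of $G$, we see that $f^*$ has a central lifting.

Proposition~\ref{prop:split} gives $K^J\cong B\ot L$, and hence a monoidal equivalence $\Psi:{}_{B\ot L}\Mod\to{}_K\Mod$. Since $(f\ot f)J=1\ot1$, we have $\Psi\pi_B^*=f^*$ as op-monoidal functors. Letting $L$ act on $C\ot_HV$ through $V$ extends $G$ to a monoidal equivalence $G_L:{}_{H\ot L}\Mod\to{}_{B\ot L}\Mod$ with $G_L\pi_H^*=\pi_B^*G$. Therefore $E=\Psi G_L\pi_H^*$.

Conversely, suppose that $H$ is Hopf with bijective antipode and $E\cong\Phi\pi_H^*$. The coactions $v\mapsto v_{[0]}\ot(v_{[1]}\ot1)$ define a central lifting of $\pi_H^*$, so $E$ has a central lifting. The maps $\beta^M_V$ are $A$-linear by Theorem~\ref{thm:lax} and $C$-colinear by Lemma~\ref{le:central}. They are bijective by Lemma~\ref{le:Galois}, since $E$ is strong.
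\end{proof}

\begin{examples}
(1) Let $H$ have a bijective antipode, $K=H\ot L$ with $L\ne k$, and $C=H$. Every nonzero datum $(H,K,A,C)$ is braided, although $E=\pi_H^*$ is not an equivalence and $C$ is not bi-Galois.

(2) Let $f:K=k[\mathbb Z/4]\to H=k[\mathbb Z/2]$ be the quotient map and $C=H$. Then $C$ is right Galois and $E=f^*$ is fully faithful. Yet no nonzero datum $(H,K,A,C)$ is braided. Indeed, $K^J=K$ for every twist because $K$ is commutative, and $f$ has no bialgebra section.
\end{examples}

\subsection{The exact range of the criteria}
We end by showing that the hypothesis on $H$ in Theorems~\ref{thm:Galois}, \ref{thm:dual} and \ref{thm:braided} cannot be weakened.

\begin{theorem}\label{thm:range}
For a bialgebra $H$, the following are equivalent. Each of (2)--(5) is meant for all nonzero YD data $(H,K,A,C)$, with $E=C\ot_H-$.
\begin{enumerate}[(1)]
\item $H$ has an absorbing module.
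\item ${}_A\YD^C(H,K)\neq0$.
\item $\Zz_E({}_A\Mod)=\Zz^w_E({}_A\Mod)$ if and only if $\rcan$ is bijective.
\item $\Zz_{-\square^HA}(\Mod^C)=\Zz^w_{-\square^HA}(\Mod^C)$ if and only if $\lcan_A$ is bijective.
\item The datum is braided if and only if $H$ is a Hopf algebra with bijective antipode and $E$ is the inclusion of a tensor factor.
\end{enumerate}
They hold if $H$ is finite-dimensional or has a skew antipode. For a Hopf algebra they hold if and only if the antipode is bijective.
\end{theorem}

\begin{proof}
Statement (1) implies the others by Lemma~\ref{le:Q} and Theorems~\ref{thm:Galois}, \ref{thm:dual} and \ref{thm:braided}. The last two sentences follow from Examples~\ref{ex:abs} and Proposition~\ref{prop:Hopfabs}.

Suppose that (1) fails. Take $K=H$. Let $A=H\times H$, with the regular left coaction on each factor and the trivial right coaction. Let $C=H\oplus H$ be the direct sum of two regular bimodule coalgebras. Given a YD module over this datum, restrict its action along the diagonal $H\to A$ and corestrict its coaction along the sum map $C\to H$. The result satisfies \eqref{eq:abs}, so it is zero. Thus ${}_A\YD^C(H,K)=0$ and (2) fails.

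In particular, the lax and strong centers coincide on both sides. But the image of $\rcan$ lies in two of the four summands of $C\ot C$, and $\lcan_A$ kills $(1,0)\ot(0,1)$. So (3) and (4) fail. Finally, $EV=V\oplus V$ has the lifting $V\mapsto V\oplus V$, so the datum is braided. Since $E$ is not strong, (5) fails.
\end{proof}

\begin{remarks}
(1) The failures are not confined to zero categories. For the regular datum of the bialgebra in Theorem~\ref{thm:example}, the YD category is that of vector spaces and all half-braids are flips. So the datum is braided, and the lax and strong centers coincide on both sides. Neither $\rcan$ nor $\lcan_H$ is bijective, because $H$ is not Hopf. As $k$ is a field, this datum meets the stated hypotheses of \cite[Theorems 4.9(2) and 4.10(2)]{AV}.

(2) Invertibility is essential in Theorem~\ref{thm:braided}. Flake, Laugwitz and Posur \cite{FLP} show that induction along any morphism of Hopf algebras with bijective antipodes lifts to a braided op-monoidal functor between YD categories, and induction is in general not strong. We have not classified the liftings that give only a pre-braiding.
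\end{remarks}

\begin{thebibliography}{99}

\bibitem{AV} R. Aziz and J. Vercruysse, \textit{Generalized Yetter-Drinfeld modules, the center of bi-actegories and groupoid-crossed braided bicategories}, arXiv:2507.08722.

\bibitem{Bergman} G. M. Bergman, \textit{The diamond lemma for ring theory}, Adv. Math. \textbf{29} (1978), 178--218.

\bibitem{CMZ} S. Caenepeel, G. Militaru, and S. Zhu, \textit{Frobenius and separable functors for generalized module categories and nonlinear equations}, Lecture Notes in Math. \textbf{1787}, Springer, 2002.

\bibitem{FH} B. Femi\'c and S. Halbig, \textit{Categorical centers and Yetter-Drinfel'd-modules as 2-categorical (bi)lax structures}, arXiv:2306.05337.

\bibitem{FLP} J. Flake, R. Laugwitz, and S. Posur, \textit{Projection formulas and induced functors on centers of monoidal categories}, arXiv:2402.10094.

\bibitem{HKRS} P. M. Hajac, M. Khalkhali, B. Rangipour, and Y. Sommerh\"auser, \textit{Stable anti-Yetter-Drinfeld modules}, C. R. Math. Acad. Sci. Paris \textbf{338} (2004), 587--590.

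\bibitem{HZ} S. Halbig and T. Zorman, \textit{Pivotality, twisted centres and the anti-double of a Hopf monad}, arXiv:2201.05361.

\bibitem{HKS} M. Hassanzadeh, M. Khalkhali, and I. Shapiro, \textit{Monoidal categories, 2-traces, and cyclic cohomology}, Canad. Math. Bull. \textbf{62} (2019), 293--312.

\bibitem{LW} R. Laugwitz and C. Walton, \textit{Constructing non-semisimple modular categories with relative monoidal centers}, arXiv:2010.11872.

\bibitem{Majid} S. Majid, \textit{Representations, duals and quantum doubles of monoidal categories}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{26} (1991), 197--206.

\bibitem{Mueger} M. M\"uger, \textit{On the structure of modular categories}, Proc. London Math. Soc. \textbf{87} (2003), 291--308.

\bibitem{PS} F. Panaite and M. D. Staic, \textit{Generalized (anti) Yetter-Drinfeld modules as components of a braided T-category}, Israel J. Math. \textbf{158} (2007), 349--365.

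\bibitem{Sch96} P. Schauenburg, \textit{Hopf bigalois extensions}, Comm. Algebra \textbf{24} (1996), 3797--3825.

\bibitem{Sch97} P. Schauenburg, \textit{A bialgebra that admits a Hopf-Galois extension is a Hopf algebra}, Proc. Amer. Math. Soc. \textbf{125} (1997), 83--85.

\bibitem{Schneider} H.-J. Schneider, \textit{Some properties of factorizable Hopf algebras}, Proc. Amer. Math. Soc. \textbf{129} (2001), 1891--1898.

\bibitem{Sweedler} M. E. Sweedler, \textit{Hopf algebras}, Benjamin, New York, 1969.

\bibitem{Takeuchi} M. Takeuchi, \textit{Free Hopf algebras generated by coalgebras}, J. Math. Soc. Japan \textbf{23} (1971), 561--582.

\bibitem{WuZhou} J. Wu and K. Zhou, \textit{Splitting property of quasitriangular Hopf algebras}, arXiv:2501.15401.

\bibitem{WuZhu} Q. Wu and R. Zhu, \textit{The fourth-power formula for the antipode in AS-Gorenstein Hopf algebras}, arXiv:2611.30340.

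\bibitem{ZZ} W. Zhao and J. Zhou, \textit{Lax centers and monoidal functors for comodule categories associated with acyclic quivers}, arXiv:2611.15496.

\end{thebibliography}
\end{document}
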